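\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\vol}{\mathrm{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the relative Clifford inequality]{A short proof of the relative Clifford inequality for varieties fibered by curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

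\begin{abstract}
We give a short proof of Tong Zhang's relative Clifford inequality for nef divisors on varieties fibered by curves, with the original hypotheses and constants. The leading coefficients of sections along one general fiber define a polytope whose volume is bounded by the self-intersection number of the divisor. The inequality follows from Clifford's theorem on that fiber, the Brunn--Minkowski inequality for the slices of the polytope, and Pardini's covering trick. The proof uses no induction on the dimension and no birational modification.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g \ge 2$, and let $M$ be an effective divisor on $C$ of degree at most $2g-2$. By Clifford's theorem,
\begin{equation} \label{classical}
h^0(C, M) \le \frac{1}{2} \deg M + 1.
\end{equation}
Moreover, equality with $0 < \deg M < 2g-2$ can occur only if $C$ is hyperelliptic \cite[Chapter III, \S 1]{ACGH}.

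In \cite{Zhang}, T.~Zhang found an analogue of \eqref{classical} for families of curves over a base of maximal Albanese dimension. Our purpose is to show that his inequality follows directly from \eqref{classical}, applied on a single fiber, and a little convex geometry.

The ground field is algebraically closed of characteristic zero, and varieties are irreducible and projective.

\subsection{Geographical slope $K^n/\chi$}
The problem comes from the geography of irregular varieties. A minimal $n$-fold of general type and of maximal Albanese dimension satisfies the Severi inequality $K_X^n \ge 2\, n!\, \chi(X, \omega_X)$. This is due to Pardini \cite{Pardini} for surfaces, and to Barja \cite{Barja} and Zhang \cite{ZhangSeveri} in general. When the Albanese fibers are curves, the bound depends on their genus.

\begin{theorem}[{Zhang \cite[Theorem 1.1]{Zhang}}] \label{geography}
Let $X$ be a minimal variety of general type of dimension $n \ge 2$. If the Stein factorization of its Albanese map is a fibration by curves of genus $g \ge 2$, then
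$$
K_X^n \ge 2\, n!\, \frac{g-1}{g+n-2}\, \chi(X, \omega_X).
$$
\end{theorem}

For $n=2$ this is a consequence of the slope inequality of Xiao \cite{Xiao}. We refer to \cite[\S 1.1]{Zhang} for the history, including the earlier work of Horikawa and Persson.

\subsection{Relative Clifford inequality}
Theorem \ref{geography} is obtained by applying a more general inequality to $K_X$. From now on, $f: X \to Y$ is a fibration of normal varieties with $\dim X = n \ge 2$, whose general fiber $C$ is a smooth curve of genus $g \ge 2$. We use the terminology of \cite{Zhang}.

\begin{defi} \label{def}
Let $L$ be a $\QQ$-Cartier Weil divisor on $X$, and put $d = \deg(L|_C)$. The \emph{$f$-continuous rank} of $L$ is
$$
h^0_f(X, L) = \min_{\alpha \in \Pic^0(Y)} h^0(X, \CO_X(L) \otimes f^*\alpha).
$$
We call $L$ \emph{numerically $f$-special} if $0 \le d \le 2g-2$, and \emph{$f$-special} if neither $H^0(C, L|_C)$ nor $H^1(C, L|_C)$ vanishes. Finally, we set
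$$
\varepsilon =
\begin{cases}
\frac12 & \text{if $d=1$,} \\
\frac12 & \text{if $d$ is odd, $C$ is hyperelliptic and $L$ is $f$-special,} \\
1 & \text{in all other cases.}
\end{cases}
$$
\end{defi}

The main theorem of \cite{Zhang}, which we reprove here, is the following.

\begin{theorem}[{Relative Clifford inequality, Zhang \cite[Theorem 1.3]{Zhang}}] \label{main}
If $Y$ has maximal Albanese dimension, then every nef and numerically $f$-special divisor $L$ on $X$ with $d > 0$ satisfies
$$
h^0_f(X, L) \le \left(\frac{1}{2} + \frac{n-\varepsilon}{d}\right) \frac{L^n}{n!}.
$$
\end{theorem}

\subsection{Idea of the proof}
As in \cite{Zhang}, we first bound $h^0(X,L)$ over an arbitrary base, and then pass to the limit along \'etale covers. Our bound is the following.

\begin{theorem}[Clifford inequality over an arbitrary base] \label{anybase}
Let $H$ be a Cartier divisor on $Y$ such that $|H|$ is base point free and $H^{n-1} > 0$. Then every nef and numerically $f$-special divisor $L$ on $X$ with $d>0$ satisfies
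$$
h^0(X, L) \le \left(\frac{1}{2} + \frac{n-\varepsilon}{d}\right) \frac{\left(L + (n-1) f^*H\right)^n}{n!}.
$$
\end{theorem}

To prove it, we expand sections of $L$ along $C$ in local coordinates of $Y$. For each exponent $u \in \NN^{n-1}$, the leading coefficients form a linear series $V_u$ on $C$, and $h^0(X,L) = \sum_u \dim V_u$. Over the unit cube with corner $u$, place a column whose height is the degree of the moving part of $V_u$. By \eqref{classical}, $\dim V_u$ is at most the number of even heights reached by this column.

Multiplying sections shows that all the columns fit into a convex polytope of height $d$ and of volume at most $(L+(n-1)f^*H)^n/n!$. Hence $h^0(X,L)$ is bounded by the sum of the volumes of the slices of this polytope at even heights. This is a Riemann sum for half of its volume, and the Brunn--Minkowski inequality bounds the error. When $d$ is odd, the equality case of \eqref{classical} accounts for the two values of $\varepsilon$.

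\subsection{Comparison with other methods}
The only earlier proof of Theorem \ref{main} known to us is the one in \cite{Zhang}. It cuts $X$ by a tower of pencils, builds a tree-like filtration by nef divisors on successive blow-ups, and estimates sums of products of nef thresholds. This takes several inductions on the dimension, which treat hyperelliptic and non-hyperelliptic fibers separately and start from inequalities for fibered surfaces proved in \cite{YZ, ZhangSlope}. Sections \ref{polytope}--\ref{proofanybase} below take the place of \cite[\S\S 2--6]{Zhang} and of these surface results. Theorem \ref{anybase} plays the role of \cite[Theorem 1.6]{Zhang}. Its error term has a different form, and it needs no distinction according to whether $L-f^*H$ is pseudo-effective.

When $X$ itself has maximal Albanese dimension, Barja, Pardini and Stoppino \cite{BPS} gave a short inductive proof of the Clifford--Severi inequalities by differentiating the continuous rank function. Jiang \cite{Jiang} extended their method to positive-dimensional Albanese fibers. His bound for general line bundles \cite[\S 3.1]{Jiang} is expressed through birational invariants of the fiber. For hyperelliptic curves it gives the constant $2(n-1)!$, which is the constant of Theorem \ref{main} for $d=2$.

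Several ideas below are borrowed. Passing from leading terms of sections to convex sets is the principle of Newton--Okounkov bodies, introduced by Okounkov and developed in \cite{LM, KK}, although we use no theorem from that theory. The rounding step in Proposition \ref{volume} is the one familiar from Khovanskii's work on sums of finite sets \cite{Khovanskii}. Estimating products of linear series on a curve by the area of a polygon goes back to the work of Mumford and Gieseker on stability \cite{Mumford, Gieseker}, and for $n=2$ Proposition \ref{volume} has the same form as \cite[Lemma 2]{Xiao}. Counting lattice points by unit cubes is classical. The covering trick in Section \ref{proofmain} is Pardini's \cite{Pardini}, and the deduction of Theorem \ref{geography} from Theorem \ref{main} is Zhang's.

\subsection{Notation and conventions} \label{notation}
We write $m = n-1 = \dim Y$, and $|u| = u_1 + \cdots + u_m$ for $u \in \NN^m$, where $0 \in \NN$. A fibration is a surjective morphism whose fibers are connected. Divisors on $X$ are $\QQ$-Cartier Weil divisors, and $H^0(X,D)$ stands for $H^0(X, \CO_X(D))$. A normal variety has maximal Albanese dimension if its Albanese morphism is generically finite onto its image. It is minimal if its singularities are terminal and its canonical divisor is nef.

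If $V$ is a nonzero space of sections of a line bundle on $C$, then $e(V)$ denotes the degree of the moving part of the linear series $|V|$. Enlarging $V$ does not decrease $e(V)$.

Apart from Clifford's theorem, the proof of Theorem \ref{anybase} uses three standard results.
\begin{itemize}
\item \emph{Fujita vanishing} \cite[Theorem 1.4.35]{Lazarsfeld}. Let $\CF$ be a coherent sheaf on $X$. If $B$ is a sufficiently large multiple of a given ample Cartier divisor, then $H^i(X, \CF(B+D)) = 0$ for all $i>0$ and all nef Cartier divisors $D$.
\item \emph{Asymptotic Riemann--Roch} \cite[Corollary 1.4.41]{Lazarsfeld}. If $D$ and $E$ are Cartier divisors on $X$ and $D$ is nef, then $h^0(X, kD+E) = k^n D^n/n! + O(k^{n-1})$.
\item \emph{Brunn--Minkowski} \cite[Theorem 7.1.1]{Schneider}. For nonempty compact convex sets $K, K' \subset \RR^m$, one has $\vol(K+K')^{1/m} \ge \vol(K)^{1/m} + \vol(K')^{1/m}$.
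\end{itemize}

\subsection{Structure of the paper}
Section \ref{polytope} constructs the polytope and bounds its volume. Section \ref{inequalities} contains one inequality on the fiber and one for convex sets. They are combined in Section \ref{proofanybase} to prove Theorem \ref{anybase}. Theorems \ref{main} and \ref{geography} are deduced in Section \ref{proofmain}, and Section \ref{remarks} collects some remarks.

\section{A polytope for nef divisors on varieties fibered by curves} \label{polytope}

In this section, $H$ is as in Theorem \ref{anybase}.

\subsection{Initial data}
We may assume that $H$ is effective, so that $H^0(Y,H)$ is a space of rational functions containing the constants. Since $|H|$ defines a generically finite morphism, this space contains algebraically independent functions $t_1, \dots, t_m$. Fix a general point $y \in Y$, in particular a smooth point outside the support of $H$. As the characteristic is zero, after subtracting constants we may assume that $t_1, \dots, t_m$ are local parameters at $y$.

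The singular locus of $X$ has dimension less than $m$. Hence $X$ is smooth over a neighborhood of $y$, and so is $f$ by generic smoothness. Let $\CI$ be the ideal sheaf of $C = f^{-1}(y)$. Every divisor on $X$ is Cartier near $C$, and
$$
\bigoplus_{j \ge 0} \CI^j/\CI^{j+1} = \CO_C[t_1, \dots, t_m].
$$

\subsection{Leading coefficients}
Order $\NN^m$ first by $|u|$ and then lexicographically. Let $D$ be a divisor on $X$. A nonzero section $s \in H^0(X,D)$ vanishes to some finite order $j$ along $C$, and so has a nonzero initial form
$$
\sum_{|u| = j} s_u t^u, \qquad s_u \in H^0(C, D|_C).
$$
The least $u$ with $s_u \ne 0$ is the \emph{leading exponent} of $s$, and the corresponding $s_u$ is its \emph{leading coefficient}. Let
$$
V_u(D) \subseteq H^0(C, D|_C)
$$
consist of zero and the leading coefficients of all sections with leading exponent $u$. For example, $V_0(D)$ is the image of the restriction map $H^0(X,D) \to H^0(C, D|_C)$.

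The $V_u(D)$ are vector spaces, namely the graded pieces of the filtration of $H^0(X,D)$ by leading exponent. Thus
\begin{equation} \label{sum}
h^0(X,D) = \sum_{u \in \NN^m} \dim V_u(D).
\end{equation}
The leading term of a product is the product of the leading terms, so
\begin{equation} \label{product}
V_u(D) \cdot V_{u'}(D') \subseteq V_{u+u'}(D+D'),
\end{equation}
where the left side denotes the span of all products. If $w \in \NN^m$ and $|w| \le N$, then $t^w$ is a section of $Nf^*H$ with leading exponent $w$ and leading coefficient $1$. Therefore
\begin{equation} \label{shift}
V_u(D) \subseteq V_{u+w}(D + Nf^*H) \qquad (w \in \NN^m,\ |w| \le N).
\end{equation}

\subsection{The volume estimate}

\begin{defi}
Let $D$ be a nef divisor on $X$ with $\deg(D|_C) = d$. We define $P(D) \subset \RR^m \times [0,d]$ to be the convex hull of the segment $\{0\} \times [0,d]$ and the finitely many segments
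$$
\{u\} \times [0, e(V_u(D))], \qquad V_u(D) \ne 0.
$$
\end{defi}

\begin{prop} \label{volume}
We have $\vol(P(D)) \le D^n/n!$.
\end{prop}

\begin{proof}
Let $W_i = V_{u^{(i)}}(D)$, $1 \le i \le p$, be the nonzero spaces among the $V_u(D)$, and write $e_i = e(W_i) \le d$. Put $u^{(0)} = 0$ and $e_0 = d$. Let $\Omega \subset \RR^m$ be the convex hull of $u^{(0)}, \dots, u^{(p)}$. Then $P(D)$ is the region between $\Omega$ and the graph of the piecewise affine function
$$
\varphi(x) = \max \Big\{ \sum_{i=0}^p \lambda_i e_i \ \Big|\ \lambda_i \ge 0,\ \sum_{i=0}^p \lambda_i = 1,\ \sum_{i=0}^p \lambda_i u^{(i)} = x \Big\}.
$$

Choose an integer $\ell > 0$ such that $\ell D$ is Cartier, and put $N = \ell \sum_i |u^{(i)}|$. By Fujita vanishing for $\CI$, there is an ample Cartier divisor $B$ with $\deg(B|_C) \ge 2g+d$ and
\begin{equation} \label{lift}
V_0(jD+B) = H^0(C, (jD+B)|_C) \quad \text{for all } j \in \ell\NN.
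\end{equation}
We claim that for every positive multiple $k$ of $\ell$ and every $v \in k\Omega \cap \ZZ^m$,
\begin{equation} \label{claim}
\dim V_v(kD + B + Nf^*H) \ge k\varphi(v/k) - p\ell d.
\end{equation}

To see this, write $v = \sum \lambda_i u^{(i)}$ with $\lambda_i \ge 0$, $\sum \lambda_i = k$ and $\sum \lambda_i e_i = k \varphi(v/k)$. For $i \ge 1$, round $\lambda_i$ down to the nearest multiple $j_i$ of $\ell$. Put $j_0 = k - j_1 - \cdots - j_p$, so that $j_0 \ge \lambda_0$ and $j_0 \in \ell\NN$. The vector
$$
w = v - \sum_{i \ge 1} j_i u^{(i)} = \sum_{i \ge 1} (\lambda_i - j_i) u^{(i)}
$$
lies in $\NN^m$ and satisfies $|w| \le N$. By \eqref{product}, \eqref{shift} and \eqref{lift}, the space in \eqref{claim} contains
$$
W = H^0(C, (j_0D+B)|_C) \cdot W_1^{j_1} \cdots W_p^{j_p}.
$$

We compute $\dim W$ by the base point free pencil trick. Suppose that $U \subseteq H^0(C,M)$ is base point free, with $\deg M \le d$, and that $E$ is a divisor on $C$ of degree at least $2g+d$. Then
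$$
H^0(C,E) \cdot U = H^0(C, E+M).
$$
Indeed, two elements of $U$ without common zeros give an exact sequence
$$
0 \to \CO_C(E-M) \to \CO_C(E)^{\oplus 2} \to \CO_C(E+M) \to 0,
$$
and $H^1(C, E-M) = 0$. Removing the fixed part of each $W_i$ does not change $\dim W$. Multiplying by one factor at a time, we thus identify $W$ with the space of all sections of a line bundle of degree $\deg(B|_C) + \sum_{i \ge 0} j_i e_i$. By Riemann--Roch,
$$
\dim W \ge \sum_{i=0}^p j_i e_i \ge \sum_{i=0}^p \lambda_i e_i - p \ell d.
$$
This proves \eqref{claim}.

Now sum \eqref{claim} over the $O(k^m)$ points of $k\Omega \cap \ZZ^m$. By \eqref{sum} and the convergence of Riemann sums,
$$
h^0(X, kD+B+Nf^*H) \ge k^n \int_\Omega \varphi + o(k^n) = k^n \vol(P(D)) + o(k^n).
$$
By asymptotic Riemann--Roch, the left side is $k^n D^n/n! + o(k^n)$.
\end{proof}

\section{Two inequalities} \label{inequalities}

Let $L$, $d$ and $\varepsilon$ be as in Theorem \ref{anybase}. Put $r = \lfloor d/2 \rfloor$, and define heights $d_0, \dots, d_r$ by
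$$
d_i = 2i \quad (0 \le i < r), \qquad
d_r =
\begin{cases}
d & \text{if } \varepsilon = 1, \\
d-1 & \text{if } \varepsilon = \frac12.
\end{cases}
$$
Thus $d_r = 2r$, except when $\varepsilon = 1$ and $d = 2r+1 \ge 3$. In all cases $d_0 = 0$, and consecutive heights differ by at least $2$.

\subsection{Linear series on the fiber}

\begin{lemma} \label{fiber}
Every nonzero subspace $V \subseteq H^0(C, L|_C)$ satisfies
$$
\dim V \le \#\{ i \mid d_i \le e(V) \}.
$$
\end{lemma}

\begin{proof}
Write $\dim V = j+1$. By \eqref{classical}, we have $2j \le e(V) \le d$, so $j \le r$. We must show that $d_j \le e(V)$. This can fail only if $j = r$, $\varepsilon = 1$, $d = 2r+1 \ge 3$ and $e(V) = 2r$. In that case $0 < 2r < 2g-2$, and the moving part of $|V|$ attains equality in \eqref{classical}. Hence $C$ is hyperelliptic. Moreover,
$$
h^1(C, L|_C) \ge (r+1) - (d+1-g) = g-1-r > 0,
$$
so $L$ is $f$-special. As $d$ is odd, this contradicts $\varepsilon = 1$.
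\end{proof}

\subsection{Slices of a convex set}

For $P \subset \RR^m \times [0,d]$, we write $P_z = \{x \in \RR^m \mid (x,z) \in P\}$.

\begin{lemma} \label{slices}
Let $P \subset \RR^m \times [0,d]$ be compact and convex. Suppose that $P_z \neq \emptyset$ for all $z \in [0,d]$ and that $a(z) = \vol(P_z)$ is non-increasing. Then
$$
\sum_{i=0}^r a(d_i) \le \left(\frac12 + \frac{n-\varepsilon}{d}\right) \vol(P).
$$
\end{lemma}

\begin{proof}
Let $0 \le z < z' \le d$, and put $\rho = a(z)^{1/m}$ and $\sigma = a(z')^{1/m}$, so that $\rho \ge \sigma$. For $0 \le \theta \le 1$, the slice at height $(1-\theta)z + \theta z'$ contains $(1-\theta)P_z + \theta P_{z'}$. By the Brunn--Minkowski inequality,
\begin{equation} \label{frustum}
\begin{split}
\frac{1}{z'-z} \int_z^{z'} a &\ge \int_0^1 \big((1-\theta)\rho + \theta \sigma\big)^m \,\mathrm{d}\theta \\
&= \frac1n \sum_{j=0}^m \rho^{m-j}\sigma^j \ge \frac{a(z) + (n-1)a(z')}{n}.
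\end{split}
\end{equation}
In particular,
\begin{equation} \label{whole}
\frac{a(0) + (n-1)a(d)}{n} \le \frac{\vol(P)}{d}.
\end{equation}
Write $S = \sum_{i=0}^r a(d_i)$. Add up \eqref{frustum} for the intervals $[d_{i-1}, d_i]$, $1 \le i \le r$. Since each has length at least $2$, we get
\begin{equation} \label{riemann}
S \le \frac12 \int_0^{d_r} a + \frac{(n-1)a(0) + a(d_r)}{n}.
\end{equation}
This also holds, trivially, when $r=0$.

If $\varepsilon = 1$, then $d_r = d$. Since $n \ge 2$, \eqref{riemann} and \eqref{whole} give
$$
S - \frac{\vol(P)}{2} \le \frac{(n-1)a(0) + a(d)}{n} \le (n-1) \frac{\vol(P)}{d}.
$$
If $\varepsilon = \frac12$, then $d_r = d-1$, and $\int_{d_r}^d a \ge a(d_r)/n$ by \eqref{frustum}. Now \eqref{riemann} and \eqref{whole} give
\[
S - \frac{\vol(P)}{2} \le \frac{(n-1)a(0) + \frac12 a(d_r)}{n} \le \Big(n - \frac12\Big) \frac{a(0)}{n} \le \Big(n - \frac12\Big) \frac{\vol(P)}{d}. \qedhere
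\]
\end{proof}

\section{Proof of Theorem \ref{anybase}} \label{proofanybase}

The divisor $D = L + mf^*H$ is nef and has degree $d$ on $C$. Let $P = P(D)$. For $0 \le z \le d$, the slice $P_z$ contains the origin, and it shrinks as $z$ grows. So Lemma \ref{slices} applies to $P$.

For $0 \le i \le r$, let
$$
\Gamma_i = \{ u \in \NN^m \mid V_u(L) \ne 0 \text{ and } e(V_u(L)) \ge d_i \}.
$$
By \eqref{sum} and Lemma \ref{fiber}, we have $h^0(X,L) \le \sum_i \# \Gamma_i$.

Let $u \in \Gamma_i$ and $w \in \{0,1\}^m$. By \eqref{shift}, $V_{u+w}(D)$ contains $V_u(L)$. Hence $e(V_{u+w}(D)) \ge d_i$, and so $u+w \in P_{d_i}$. By convexity, $P_{d_i}$ contains the whole cube $u + [0,1]^m$. These cubes have disjoint interiors, so $\#\Gamma_i \le \vol(P_{d_i})$. By Lemma \ref{slices} and Proposition \ref{volume},
$$
h^0(X,L) \le \sum_{i=0}^r \vol(P_{d_i}) \le \left(\frac12 + \frac{n-\varepsilon}{d}\right) \vol(P) \le \left(\frac12 + \frac{n-\varepsilon}{d}\right) \frac{D^n}{n!}.
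$$
This proves Theorem \ref{anybase}. \qed

\section{Proof of main results} \label{proofmain}

\subsection{Relative Clifford inequality}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b: Y \to A$ be the Albanese morphism, let $q = \dim A$, and fix a very ample divisor $G$ on $A$. For $k \ge 1$, pull back $X \to Y \to A$ along the multiplication map $[k]: A \to A$. We obtain
$$
X_k \xrightarrow{\ f_k\ } Y_k \xrightarrow{\ b_k\ } A
$$
and an \'etale cover $\phi_k: X_k \to X$ of degree $k^{2q}$. Put $L_k = \phi_k^*L$ and $H_k = b_k^*G$.

The sheaf $[k]_*\CO_A$ is the direct sum of the $k^{2q}$ line bundles $\alpha \in \Pic^0(A)$ with $\alpha^{\otimes k} \cong \CO_A$. By the projection formula,
$$
h^0(X_k, L_k) = \sum_{\alpha} h^0(X, \CO_X(L) \otimes f^*b^*\alpha) \ge k^{2q}\, h^0_f(X,L).
$$
Since $[k]^*G$ is numerically equivalent to $k^2G$, we also have
$$
(L_k + m f_k^*H_k)^n = k^{2q} \Big(L + \frac{m}{k^2} f^*b^*G \Big)^n.
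$$

Over each connected component of $Y_k$, the map $f_k$ is a fibration of normal varieties, and $L_k$ is nef with the same $d$ and $\varepsilon$ as $L$. On that component $H_k$ is base point free, and it is big because $b_k$ is generically finite onto its image. Apply Theorem \ref{anybase} to each component, add the results, and divide by $k^{2q}$. This gives
$$
h^0_f(X,L) \le \left(\frac12 + \frac{n-\varepsilon}{d}\right) \frac{1}{n!} \Big(L + \frac{m}{k^2} f^*b^*G \Big)^n.
$$
Now let $k \to \infty$.
\end{proof}

\subsection{Volume inequality}
For completeness, we recall the argument of \cite[\S 8.2]{Zhang}.

\begin{proof}[Proof of Theorem \ref{geography}]
Let $f: X \to Y$ be the fibration in the statement. Then $Y$ has maximal Albanese dimension, and Theorem \ref{main} applies to $L = K_X$ with $d = 2g-2$ and $\varepsilon = 1$. It gives
$$
K_X^n \ge 2\, n!\, \frac{g-1}{g+n-2}\, h^0_f(X, K_X).
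$$
The generic vanishing theorem \cite{GL} states that on a smooth variety $X'$, one has $H^i(X', \omega_{X'} \otimes \alpha) = 0$ for general $\alpha \in \Pic^0(X')$ whenever $i$ exceeds the dimension of the general Albanese fiber. Terminal singularities are rational, so by passing to a resolution we see that $H^i(X, \omega_X \otimes \alpha) = 0$ for $i \ge 2$ and general $\alpha \in \Pic^0(X)$. For such $\alpha$,
$$
\chi(X, \omega_X) = \chi(X, \omega_X \otimes \alpha) \le h^0(X, \omega_X \otimes \alpha) \le h^0_f(X, K_X),
$$
where the last step is semicontinuity.
\end{proof}

\section{Further remarks} \label{remarks}

\begin{remark}
Let $n=2$, let $Y = \PP^1$, and let $H$ be a point. For $\varepsilon = 1$, Theorem \ref{anybase} reads
$$
h^0(X,L) \le \left(\frac14 + \frac{1}{2d}\right) L^2 + \frac{d+2}{2}.
$$
This is the bound in the relative Noether inequality of Yuan and Zhang \cite[Theorem 1.2]{YZ}, including its constant term.
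\end{remark}

\begin{remark}
Suppose that $P$ is a cone with apex at height $d$, so that $a(z)$ is proportional to $(d-z)^{n-1}$. Then Lemma \ref{slices} is an equality for $d=1$, for $d=2$, and for $n=2$ with $d$ even. In the same cases, the examples of \cite[\S 9.3]{Zhang}, which are based on a construction of Y.~Hu, attain equality in Theorem \ref{main}.
\end{remark}

\begin{remark}
In \cite{Zhang}, the estimate over an arbitrary base has one more use, namely the slope inequality over toric Fano varieties \cite[Theorem 1.5]{Zhang}. Theorem \ref{anybase} can be used there too. Suppose that $f$ is semi-stable, $Y$ is smooth and $K_{X/Y}$ is nef. Let $H$ be very ample, and let $\mu: Y \to Y$ be a finite morphism with $\mu^*H$ numerically equivalent to $kH$. The base change $X_\mu$ of $X$ along $\mu$ is normal, and $K_{X_\mu/Y}$ is the pullback of $K_{X/Y}$. So Theorem \ref{anybase} gives
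$$
\frac{h^0(X_\mu, K_{X_\mu/Y})}{\deg \mu} \le \frac{g+n-2}{2\, n!\, (g-1)} \Big(K_{X/Y} + \frac{n-1}{k} f^*H\Big)^n.
$$
As $k \to \infty$, this is the estimate needed in \cite[\S 8.3]{Zhang}.
\end{remark}

\end{document}
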